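\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Sparse relations, Veronese subalgebras and Noetherian images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Smoktunowicz's theorem that an algebra with two generators and a limited number of homogeneous relations of sparse degrees has a free subalgebra on two monomials, and a prime Noetherian image of linear growth. Both conclusions come from a homomorphism of a Veronese subalgebra onto a free algebra, which is found by solving linear equations. The proof is self-contained and works over every field.
\end{abstract}

\section*{Introduction}

Golod and Shafarevich \cite{gs} showed in 1964 that a graded algebra with few relations in each degree is infinite dimensional. Such an algebra can be nil \cite{g}, and then it has neither a free subalgebra nor an infinite dimensional image with a polynomial identity. Smoktunowicz \cite{s} proved that both exist when the relations are finite in number, not too numerous, and of sparse degrees. In this paper we give an elementary proof of her theorem, in the following form.

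\begin{theorem}\label{main}
Let $K$ be any field, let $A=K\langle x,y\rangle$, and let $I$ be the ideal generated by finitely many homogeneous relations, each with degree in one of the intervals $[\frac54 2^n,\frac74 2^n]$, $n\geq 1$. Let $r_n$ count the relations with degree in the $n$-th interval, and put $Y=\{n:r_n\neq0\}$. Assume that
\[
2^{3n+4}\prod_{i\in Y,\ i<n}r_i^{32}<r_n<2^{2^{n-m-3}}
\]
whenever $n\in Y$, $m\in Y\cup\{0\}$ and $m<n$. Then the following hold.
\begin{itemize}
\item[a.] Two monomials of equal degree freely generate a free subalgebra of $A/I$. In particular, the positive part of $A/I$ is not Jacobson radical.
\item[b.] Some graded image of $A/I$ is prime, left and right Noetherian, has linear growth and satisfies a polynomial identity.
\end{itemize}
\end{theorem}

Theorem 0.1 of \cite{s} is the case where $K$ is algebraically closed and the degrees lie in the smaller intervals $[\frac32 2^n,\frac74 2^n]$. (There the condition is expressed by forbidding the degrees between these intervals.) The wider intervals appear in \cite{s2}. Theorem \ref{general} below is more general, and also covers Theorem 7.1 of \cite{s}.

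The subject goes back to Zelmanov's question \cite{zel} whether Golod--Shafarevich algebras have infinite dimensional images of polynomial growth. The answer is negative in general \cite{s0}, and positive for few relations of sparse degrees \cite{sb,s2}. Finite presentation alone is not expected to give conclusions a.\ and b.\ for ungraded algebras, since an infinite dimensional finitely presented nil algebra has been announced in \cite{oa}.

The only earlier proof of Theorem 0.1 of \cite{s} known to us is the original one. It builds the subspaces $U(2^n)$, $V(2^n)$, $F(2^n)$ of \cite{ls,sb} by induction, estimates their growth, and uses the Nullstellensatz to solve quadratic equations. It then reaches the Noetherian image through Capelli identities, the extended centroid, and theorems of Rowen, Bergman, Small--Stafford--Warfield and Small--Warfield. None of these is needed here. We divide the positions in a long monomial into disjoint blocks, and map the monomial to a product of scalar weights, one for each block, times the subword in every $N$-th position. The period $N$ exceeds the degree of every relation, so the conditions for this map to kill $I$ are linear in each weight. They can be solved one block at a time. Thus a Veronese subalgebra of $A/I$ maps onto a free algebra, in analogy with the theorem of Baumslag and Pride \cite{bp} for groups. Parts a.\ and b.\ are direct consequences.

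Several ideas come from earlier work. The dyadic scales, and the saving obtained by counting letters on the shorter side of a cut (Lemma \ref{size}), are from \cite{sb} and \cite[Lemma 5.3]{s}. Our map plays the role of the quotient maps $A(2^n)\to A(2^n)/U(2^n)$ in those papers. Turning relations into multilinear equations is familiar from point modules \cite{atv}, and Greenfeld, King and Vendramin \cite{gkv} solve such equations along periodic sets of positions to construct a nil algebra. The image in Section \ref{images} is a graded form of the syntactic algebra of a formal series \cite{r}.

\subsection{Notation}
Throughout, $K$ is a field and $A=K\langle x,y\rangle$ is the free unital algebra, with $x$ and $y$ of degree one. We write $X(k)$ for the component of degree $k$ of a graded space $X$, and $A^{(N)}=\bigoplus_{j\geq0}A(jN)$ for the $N$-th Veronese subalgebra. A graded algebra has \emph{linear growth} if it is infinite dimensional and the dimensions of its components are bounded. If letters have been placed in a set of integer positions, for instance those of a monomial $u=u_1\cdots u_L$ in the positions $1,\ldots,L$, then $u_B$ denotes the word read from left to right in a subset $B$ of these positions. Logarithms are to base $2$.

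\section{The basic construction}\label{construction}

Fix a finite set $Y$ of positive integers and, for each $n\in Y$, a power of two $s_n\geq2$ such that
\begin{equation}\label{fit}
s_n\leq 2^{n-m}\qquad\text{for all $m\in Y\cup\{0\}$ with $m<n$.}
\end{equation}
Put $d_n=2^n/s_n$, so that $2^m$ divides $d_n$ for all these $m$. Fix also a power of two $N$ with $N\geq2^{n+1}$ for all $n\in Y$.

A \emph{block of level $n\in Y$} is the set of multiples of $d_n$ lying strictly between two consecutive multiples of $2^n$. It has $s_n-1$ elements. The middle one, an odd multiple of $2^{n-1}$, is its \emph{centre}. For example, if $Y=\{2,4\}$ and $s_2=s_4=4$, then $\{1,2,3\},\{5,6,7\},\ldots$ are blocks of level $2$, and $\{4,8,12\},\{20,24,28\},\ldots$ are blocks of level $4$. Two properties are immediate.
\begin{itemize}
\item[1.] A block of level $n$ contains no multiple of $2^n$, while a block of higher level consists of multiples of $2^n$. Hence distinct blocks are disjoint.
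\item[2.] Each block lies strictly between two consecutive multiples of $N$, and translation by $N$ permutes the blocks of each level.
\end{itemize}

A \emph{system of weights} assigns to every block $B$ a $K$-valued function $\lambda_B$ on the words of length $|B|$, in such a way that $\lambda_{B+N}=\lambda_B$ and each $\lambda_B$ takes the value $1$ on some word. Given such a system, define a linear map $\pi\colon A^{(N)}\to A$ on monomials $u=u_1\cdots u_L$, where $N$ divides $L$, by
\[
\pi(u)=\Bigl(\,\prod_{B\subseteq[1,L]}\lambda_B(u_B)\Bigr)\,u_Nu_{2N}\cdots u_L .
\]

\begin{lemma}\label{onto}
The map $\pi$ is a homomorphism of algebras, and there is a monomial $w$ of degree $N-1$ with $\pi(wx)=x$ and $\pi(wy)=y$.
\end{lemma}
\begin{proof}
The first claim follows from property 2 and $\lambda_{B+N}=\lambda_B$. The blocks in $[1,N]$ are disjoint subsets of $[1,N-1]$, so we can choose $w$ with $\lambda_B(w_B)=1$ for all of them at once.
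\end{proof}

\section{Prime images with linear growth}\label{images}

In this section we show that one character of $A^{(N)}$ is enough to produce the required image.

\begin{theorem}\label{noeth}
Let $I$ be a homogeneous ideal of $A$. Suppose that a homomorphism of algebras $\chi\colon A^{(N)}\to K$ vanishes on $I\cap A^{(N)}$, and that $\chi(h)=1$ for some $h\in A(N)$. Then $A/I$ has a graded image which is prime, left and right Noetherian, has linear growth and satisfies a polynomial identity.
\end{theorem}
\begin{proof}
Extend $\chi$ linearly to $A$, by zero in the degrees not divisible by $N$. Then $\chi(I)=0$ and
\begin{equation}\label{mult}
\chi(ga)=\chi(g)\chi(a)=\chi(ag)\qquad\text{for $g\in A^{(N)}$, $a\in A$.}
\end{equation}
Let $E$ be the span of the homogeneous elements $a$ with $\chi(AaA)=0$. This is an ideal containing $I$. We show that $P=A/E$ has the stated properties.

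\emph{Growth.} No power of $h$ is in $E$, so $P$ is infinite dimensional. By \eqref{mult}, a homogeneous $a$ is in $E$ as soon as $\chi(uav)=0$ for all monomials $u,v$ of degree less than $N$. Hence $\dim P(k)\leq4^N$ for all $k$.

\emph{Primeness.} If $a,b\notin E$ are homogeneous, there are monomials $u,v,u',v'$ with $\chi(uav)\neq0$ and $\chi(u'bv')\neq0$. Then $\chi(uavu'bv')\neq0$ by \eqref{mult}, so $avu'b\notin E$. Applying this to the top components of two nonzero elements of $P$ shows that $P$ is prime.

\emph{Polynomial identity.} Let $Q$ be the span of the homogeneous $a$ with $\chi(aA)=0$. Then $M=A/Q$ is a graded right $A$-module with annihilator $E$, and \eqref{mult} gives
\begin{equation}\label{reduce}
gb\equiv\chi(g)h^jb\pmod Q\qquad\text{for $g\in A(jN)$, $b\in A$.}
\end{equation}
Also by \eqref{mult}, $ha\in Q$ if and only if $a\in Q$. So left multiplication by $h$ is an injective endomorphism of $M$ of degree $N$, and it makes $M$ a torsion-free $K[h]$-module. By \eqref{reduce}, the monomials of degree less than $N$ generate this module. It is therefore free of some finite rank $q$. The right action embeds $P$ in the ring of $q\times q$ matrices over $K[h]$, which satisfies the standard identity of degree $q^2+1$.

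\emph{Chain conditions.} Let $0\neq\mu\in M$, and let the homogeneous element $a\notin Q$ represent its top component. Choose a homogeneous $v$ with $\chi(av)=1$, and let $\deg av=jN$. By \eqref{reduce}, $gb\equiv\chi(g)avb\pmod Q$ for all $g\in A(jN)$ and $b\in A$. So every nonzero homogeneous element of $M$ of degree at least $jN$ is the top component of an element of $\mu A$. Thus every nonzero submodule of $M$ has finite codimension, and $M$ is Noetherian.

The map $a\mapsto(ua+Q)_u$, where $u$ runs over the monomials of degree less than $N$, has kernel $E$. It embeds the right module $P$ in a finite direct sum of copies of $M$, so $P$ is right Noetherian. As \eqref{mult} and the definition of $E$ are left-right symmetric, $P$ is also left Noetherian.
\end{proof}

\section{Imposing the relations}\label{relations}

We return to the setting of Section \ref{construction}. From now on, $I$ is generated by finitely many homogeneous relations, and each of them has a \emph{level} $n\in Y$, meaning that its degree lies in $[\frac54 2^n,\frac74 2^n]$.

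A \emph{window of level $n$} is a set $J$ of $k$ consecutive integers, with $k$ in this same interval. We say that $J$ \emph{owns} a block if the block has level at most $n$ and its centre is in $J$. The \emph{boundary} $\partial J$ consists of
\begin{itemize}
\item[a.] the multiples of $2^n$ in $J$;
\item[b.] the elements $p$ of blocks of level at most $n$ such that exactly one of $p$ and the centre of its block is in $J$.
\end{itemize}
Then, using property 1 for the blocks of level above $n$, we have
\begin{equation}\label{split}
B\subseteq J\cup\partial J\ \text{ if $J$ owns $B$},\qquad
B\cap J\subseteq\partial J\ \text{ otherwise.}
\end{equation}

Let $f=\sum_zf_zz$ be a relation, where $z$ runs over all monomials of degree $\deg f$ and $f_z\in K$. Let $J$ be a window with $|J|=\deg f$, and write each $z$ in the positions of $J$. Let $\sigma\colon\partial J\to\{x,y\}$ be any map. If $z$ and $\sigma$ agree on $J\cap\partial J$, then together they place letters $z\cup\sigma$ in all of $J\cup\partial J$. So we may define
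\[
F(f,J,\sigma)=\sum_{z\text{ agreeing with }\sigma}f_z\prod_{B\text{ owned by }J}\lambda_B\bigl((z\cup\sigma)_B\bigr).
\]

\begin{lemma}\label{kill}
If $F(f,J,\sigma)=0$ for all $f,J,\sigma$, then $\pi(I\cap A^{(N)})=0$.
\end{lemma}
\begin{proof}
The space $I\cap A^{(N)}$ is spanned by products $ufv$, with $f$ a relation, $u,v$ monomials, and total degree $L$ divisible by $N$. Let $J$ be the window occupied by $f$ in such a product. By property 2, every block meeting $J$ lies in $[1,L]$, and so does $\partial J$.

Group the terms of $\pi(ufv)=\sum_zf_z\pi(uzv)$ according to the restriction $\sigma$ of $uzv$ to $\partial J$. A nonempty group consists of all the $z$ agreeing with its $\sigma$, and its monomials $uzv$ differ from one another only in $J\setminus\partial J$. This set contains no multiple of $N$, and by \eqref{split} it meets only blocks owned by $J$. Hence the word in the positions $N,2N,\ldots,L$, and the weights of all the other blocks, are constant on the group. Taking out these common factors leaves $F(f,J,\sigma)$, so each group contributes zero.
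\end{proof}

\section{Constructing the weights $\lambda_B$}

We first bound the number of choices for $\sigma$. This is where the gaps between the degrees are used.

\begin{lemma}\label{size}
If $J$ is a window of level $n$, then
\[
|\partial J|\leq2+\tfrac34s_n+\sum_{i\in Y,\ i<n}s_i .
\]
\end{lemma}
\begin{proof}
There are at most two multiples of $2^n$ in $J$. Every other element of $\partial J$ is separated from the centre of its block by one of the two \emph{ends} $\min J-\frac12$ and $\max J+\frac12$.

Fix an end and a level $i\leq n$, and let $t$ be the distance from this end to the nearest centre of level $i$. The elements of level $i$ which it separates from their centre lie between the end and the nearest multiple of $2^i$. This interval has length $2^{i-1}-t$, so there are at most $(2^{i-1}-t)/d_i$ of them. If $t$ and $t'$ are the distances for the two ends, level $i$ therefore contributes at most
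\[
\frac{2^i-t-t'}{d_i}\leq s_i .
\]
Now take $i=n$. Centres of level $n$ differ by multiples of $2^n$, while the ends differ by $|J|$, which is at distance at least $2^{n-2}$ from every multiple of $2^n$. So $t+t'\geq2^{n-2}$, and level $n$ contributes at most $\frac34s_n$.
\end{proof}

\begin{lemma}\label{solve}
Suppose that for each $n\in Y$ there are at most $r_n$ relations of level $n$, where $r_n\geq1$ and
\begin{equation}\label{count}
\log r_n+n+4+\sum_{i\in Y,\ i<n}s_i\leq\tfrac14s_n .
\end{equation}
Then there is a system of weights for which every $F(f,J,\sigma)$ is zero.
\end{lemma}
\begin{proof}
The unknowns are the functions $\lambda_B$ with $B\subseteq[1,N]$. List them in order of nondecreasing level. Translating $J$ and $\sigma$ by $N$ does not change the equation $F(f,J,\sigma)=0$, so we identify such translates.

Let $f$ have level $n$. Since $|J|<N$, no two blocks owned by $J$ are translates by a multiple of $N$. Hence $F(f,J,\sigma)$ is a linear form in the weight of each block owned by $J$, when the other weights are fixed. Assign the equation to the last of these weights in our list. That weight has level $n$, because $|J|\geq2^n$ forces $J$ to own a block of level $n$, and $J$ owns none of higher level.

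Now fix a block $B\subseteq[1,N]$ of level $n$. An equation assigned to $\lambda_B$ is given by one of at most $r_n$ relations $f$, one of the $\deg f<2^{n+1}$ windows of length $\deg f$ containing the centre of $B$, and a map $\sigma$. By Lemma \ref{size} and \eqref{count}, the number of these equations is less than
\[
r_n\cdot2^{n+1}\cdot2^{\,2+\frac34s_n+\sum_{i\in Y,\,i<n}s_i}\leq2^{s_n-1}.
\]
Once the earlier weights have been chosen, they are homogeneous linear equations in the $2^{s_n-1}$ values of $\lambda_B$. So they have a nonzero solution, which we scale to take the value $1$ on some word. Choosing the weights in this way, one after another, we satisfy every equation.
\end{proof}

\section{Free subalgebras and the main theorem}

\begin{theorem}\label{general}
Let $K$ be a field and $Y$ a finite set of positive integers. Let $I\subseteq A$ be generated by homogeneous relations with levels in $Y$, at most $r_n$ of them of level $n$, where $r_n\geq1$. Suppose that there are powers of two $s_n$, $n\in Y$, satisfying \eqref{fit} and \eqref{count}. Then a Veronese subalgebra of $A/I$ maps onto $K\langle x,y\rangle$, and conclusions a.\ and b.\ of Theorem \ref{main} hold.
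\end{theorem}
\begin{proof}
Choose weights by Lemma \ref{solve}. By Lemmas \ref{onto} and \ref{kill}, the homomorphism $\pi\colon A^{(N)}\to A$ vanishes on $I\cap A^{(N)}$ and sends two monomials $wx,wy$ of degree $N$ to $x,y$. This proves the first claim.

If $p$ is a nonzero noncommutative polynomial, then $\pi(p(wx,wy))=p(x,y)\neq0$, so $p(wx,wy)\notin I$. Thus $wx$ and $wy$ are free generators of a subalgebra of $A/I$. In particular $wx$ is not nilpotent in $A/I$. Comparing degrees shows that an inverse of $1-wx$ would have the infinitely many nonzero components $(wx)^j$, so there is none, and $wx$ is not in the Jacobson radical. This proves a.

For b., apply Theorem \ref{noeth} with $h=wx$, taking for $\chi$ the map $\pi$ followed by the substitution $x\mapsto1$, $y\mapsto0$.
\end{proof}

Theorem 7.1 of \cite{s}, which is stated in terms of integers $e(n)$, follows on taking $s_n=2^{e(n)+1}$. It remains to choose the $s_n$ for Theorem \ref{main}.

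\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
For $n\in Y$, let $s_n$ be the least power of two with $s_n\geq8\log r_n$, so that $s_n<16\log r_n$. The upper bound on $r_n$ says that $8\log r_n<2^{n-m}$, which gives \eqref{fit}. The lower bound gives
\[
\tfrac14s_n\geq2\log r_n>\log r_n+3n+4+32\sum_{i\in Y,\ i<n}\log r_i
\geq\log r_n+n+4+\sum_{i\in Y,\ i<n}s_i ,
\]
which is \eqref{count}. So Theorem \ref{general} applies. \qed

\begin{thebibliography}{99}

\bibitem{atv} M. Artin, J. Tate and M. Van den Bergh, Some algebras associated to automorphisms of elliptic curves, in \emph{The Grothendieck Festschrift}, Vol. I, Birkh\"auser, 1990, 33--85.

\bibitem{bp} B. Baumslag and S. J. Pride, Groups with two more generators than relators, \emph{J. London Math. Soc.} (2) 17 (1978), 425--426.

\bibitem{g} E. S. Golod, On nil-algebras and finitely approximable $p$-groups, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 28 (1964), 273--276.

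\bibitem{gs} E. S. Golod and I. R. Shafarevich, On the class field tower, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 28 (1964), 261--272.

\bibitem{gkv} B. Greenfeld, G. King and L. Vendramin, The K\"othe conjecture via point modules, arXiv:2609.15080.

\bibitem{ls} T. H. Lenagan and A. Smoktunowicz, An infinite dimensional affine nil algebra with finite Gelfand--Kirillov dimension, \emph{J. Amer. Math. Soc.} 20 (2007), 989--1001.

\bibitem{oa} OpenAI, An infinite finitely presented periodic group, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{r} C. Reutenauer, S\'eries formelles et alg\`ebres syntactiques, \emph{J. Algebra} 66 (1980), 448--483.

\bibitem{s0} A. Smoktunowicz, GK-dimension of algebras with many generic relations, \emph{Glasgow Math. J.} 51 (2009), 253--256.

\bibitem{s} A. Smoktunowicz, Golod--Shafarevich algebras, free subalgebras and Noetherian images, arXiv:1207.6503.

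\bibitem{s2} A. Smoktunowicz, Growth, entropy and commutativity of algebras satisfying prescribed relations, arXiv:1307.1839.

\bibitem{sb} A. Smoktunowicz and L. Bartholdi, Images of Golod--Shafarevich algebras with small growth, arXiv:1108.4267.

\bibitem{zel} E. Zelmanov, Some open problems in the theory of infinite dimensional algebras, \emph{J. Korean Math. Soc.} 44 (2007), 1185--1195.

\end{thebibliography}

\end{document}
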